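\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,booktabs}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{oldtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{challenge}{Challenge}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\title[Dimension of harmonic measure]{Expanding balls and a closed-form bound on the dimension of harmonic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that harmonic measure on any domain in $\RR^3$ has Hausdorff dimension at most $2.08$, and that on any domain in $\RR^n$, $n\geq4$, its dimension is at most
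\[
n-1+\frac{n-1}{(n-2)\big(\frac{n}{n-2}\big)^n-1}.
\]
In every dimension $n\geq3$, this lowers the best explicit bounds, which are due to Colbrook--Sadeghi and Badger--Jain. Like them, we study the maximum of a potential over expanding balls. The main new ingredient is an exact identity, which lets us find an optimal weight for the resulting inequality when $n\geq4$. The proof applies directly to arbitrary domains. Our bound on the excess over $n-1$ tends to $e^{-2}$, so it does not improve what is known in the limit $n\to\infty$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $\Omega\subset\RR^n$ be a domain and let $x\in\Omega$. The \emph{harmonic measure} $\omega^x_\Omega(E)$ of a Borel set $E\subset\partial\Omega$ is the probability that Brownian motion started at $x$ first leaves $\Omega$ through $E$. The \emph{upper Hausdorff dimension} $\overline{\dim}_H\,\mu$ of a measure $\mu$ is the smallest Hausdorff dimension of a Borel set that carries it. For harmonic measure, this number does not depend on the pole $x$. Let $d_n$ be its supremum over all domains in $\RR^n$. Following \cite{ABG}, we call
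\[
b_n:=n-d_n\qquad\text{and}\qquad w_n:=d_n-(n-1)=1-b_n
\]
\emph{Bourgain's constant} and \emph{Wolff's constant}.

Jones and Wolff \cite{JW} proved that $w_2=0$. For $n\geq3$, Bourgain \cite{Bourgain} proved that $b_n>0$, and the snowflakes of Wolff \cite{Wolff}, \cite{LVV} show that $w_n>0$. Bishop \cite{Bishop} conjectured that $b_n\geq1/(n-1)$. The first explicit lower bounds on $b_n$ were found by Badger and Genschaw \cite{BG}, and a further refinement of Bourgain's method gave the following.

\begin{oldtheorem}[Albert--Badger--Genschaw \cite{ABG}]\label{t:ABG}
For all $n\geq3$, we have $b_n\geq(n-1)^{-(2n+6.12\sqrt n)}$. In particular, $b_3>10^{-5}$.
\end{oldtheorem}

Two independent papers have since replaced Bourgain's method by contact arguments. Both confirm Bishop's inequality and show that it is not sharp.

\begin{oldtheorem}[Colbrook--Sadeghi \cite{CS}]\label{t:CS}
We have $w_3<4/49$. For $n\geq4$, we have $w_n\leq t/(1-t)<e^{-2}$, where $t$ is the positive root of $\big(1+e^{-2}+\frac{2e^{-2}}{n-1}\big)t^2+t=e^{-2}$.
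\end{oldtheorem}

\begin{oldtheorem}[Badger--Jain \cite{BJ}]\label{t:BJ}
We have $w_3<0.083$, $w_4<0.099$, and $w_5<0.107$. For $n\geq3$, we have $w_n<n/(4(n-2)q-n)$, where $q>2$ solves $q^{1/(q-1)}=2(n-1)/n$. Moreover, $\sup_n w_n\leq e^{-2}-\delta$ for some $\delta>0$, which is not explicit.
\end{oldtheorem}

\subsection{New results and proof strategy}

Our main result improves each of the explicit estimates above.

\begin{theorem}\label{t:main}
We have $w_3\leq2/25$. For all $n\geq4$,
\begin{equation}\label{e:main}
w_n\leq\frac{n-1}{(n-2)\Lambda-1},\qquad\text{where }\Lambda:=\Big(\frac n{n-2}\Big)^n.
\end{equation}
\end{theorem}

\begin{corollary}\label{c:main}
We have $b_3\geq23/25$, $b_4\geq28/31$, and
\begin{equation}\label{e:simple}
b_n\geq(1-e^{-2})\Big(1+\frac1{e^2n-1}\Big)\quad\text{for all }n\geq3.
\end{equation}
In particular, harmonic measure on a domain in $\RR^3$ is carried by a set of Hausdorff dimension at most $2.08$.
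\end{corollary}

Table \ref{tab} compares the bounds. By \eqref{e:simple}, $w_n\leq e^{-2}-0.117/n$ for all $n\geq3$, whereas for $n\geq4$ the bound in Theorem \ref{t:CS} exceeds $e^{-2}-0.006/(n-1)$. Beyond some unspecified dimension, the last assertion of Theorem \ref{t:BJ} is stronger than \eqref{e:main}.

\begin{table}[ht]
\centering
\begin{tabular}{lcccccc}
\toprule
$n$ & 3 & 4 & 5 & 6 & 10 & 20\\
\midrule
Theorems \ref{t:CS} and \ref{t:BJ} & 0.0817 & 0.0990 & 0.1070 & 0.1244 & 0.1325 & 0.1352\\
Theorem \ref{t:main} & 0.0800 & 0.0968 & 0.1065 & 0.1123 & 0.1225 & 0.1293\\
\bottomrule
\end{tabular}
\medskip
\caption{Explicit upper bounds on $w_n$, rounded up.}\label{tab}
\end{table}

The geometric idea of the proof comes from \cite{CS} and \cite{BJ}. One follows the maximum of a subharmonic function $v$ over a growing ball and uses the area formula to pass from centers to contact points, in the spirit of Savin's sliding paraboloids \cite{Savin}. This yields inequalities for the distribution of $\kappa=v\,v_{\nu\nu}/|\nabla v|^2$, where $\nu=\nabla v/|\nabla v|$, and the mean of $\kappa$ governs the dimension. From \cite{CS} we also take the reduction to equilibrium measures and the use of heat regularization.

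In \S\ref{s:dim}, we reduce the problem to an entropy inequality for smooth functions. We localize by mollifying the irrelevant part of the measure. As a result, we need neither the self-similar approximations of \cite{CS} nor the invariant distributions of \cite{BJ}. In \S\ref{s:balls}, we prove an expanding ball inequality for nondecreasing weights, which are allowed to jump.

The improvement comes from the choice of weight in \S\ref{s:bounds}. In each dimension, there is an explicit function for which the inequality that we require reduces to an identity with a remainder of the right sign (Lemma \ref{l:identity}). This function is not monotone. When $n\geq4$, we restore monotonicity at no cost by a correction with two vanishing moments. When $n=3$, no such correction exists, and we use a weight with a single jump.

\section{Three remaining challenges}

We have not determined $b_n$ for any $n\geq3$, and we do not expect Theorem \ref{t:main} to be sharp. The following problems mark the places where our argument stops.

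\begin{challenge}
Prove \eqref{e:main} for $n=3$, where it reads $w_3\leq1/13$.
\end{challenge}

\begin{challenge}
Improve \eqref{e:main} by an explicit amount for some $n\geq4$.
\end{challenge}

\begin{challenge}
Find an explicit number $w<e^{-2}$ such that $w_n\leq w$ for all $n$.
\end{challenge}

By Proposition \ref{p:optimal}, none of these can be solved just by choosing a different weight in Theorem \ref{t:criterion}.

\section{A dimension lemma for smoothed potentials}\label{s:dim}

Fix $n\geq3$. Let $p_t$ be the kernel of the heat semigroup $P_t=e^{t\Delta}$, and let $\mathcal N=\int_0^\infty p_t\,dt$ be the Newtonian kernel. We call $V=1-\mathcal N*\mu$ a \emph{potential} if $\mu$ is a nonzero, finite, compactly supported positive measure and $V\geq0$. Then $V\leq1$ and $\Delta V=\mu$.

\begin{lemma}\label{l:potential}
Suppose that $1<\alpha<2$ and $d_n>n-2+\alpha$. For every $\epsilon>0$, there is a potential $V$ whose measure is a sum $\mu_0+\mu_1+\mu_2$ of positive measures such that $\mu_0\neq0$, $\mu_1(\RR^n)\leq\epsilon\mu_0(\RR^n)$, $\mu_2$ has a bounded density, and
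\begin{equation}\label{e:decay}
P_tV(y)\leq Ct^{\alpha/2}\quad\text{for all $y\in\spt\mu_0$ and $t>0$.}
\end{equation}
\end{lemma}

\begin{proof}
The first paragraph follows \cite[Lemma 2.1]{CS}. Recall that the upper Hausdorff dimension of a finite measure is the essential supremum of its lower local dimension \cite[Chapter 10]{Falconer}. Put $s=n-2+\alpha$, and choose a harmonic measure $\omega=\omega^x_\Omega$ and a number $s'$ with $s<s'<\overline{\dim}_H\,\omega$. There is a compact set $K\subset\partial\Omega$, contained in a closed ball that omits $x$, such that $\omega(K)>0$ and $\omega|_K$ vanishes on sets of dimension less than $s'$. The distribution of the first hit of $K$ from $x$ dominates $\omega|_K$. By Harnack's inequality, it is absolutely continuous with respect to the hitting distribution from a uniform point on a large sphere. The latter is a multiple of the equilibrium measure $e_K$ \cite[Theorems 3.50 and 8.33]{MP}. Hence $\overline{\dim}_H\,e_K\geq s'$.

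Normalize $e_K$ so that $\mathcal N*e_K\leq1$ everywhere, with equality $e_K$-a.e.~\cite[Chapter II]{Landkof}. Then there is a compact set $F$ with $e_K(F)>0$ such that $\mathcal N*e_K(y)=1$ and $e_K(B(y,r))\leq Cr^s$ for all $y\in F$ and $r>0$. Let $\mu_0=e_K|_F$. Let $\mu_1$ be the restriction of $e_K$ to $\{0<\dist(\cdot,F)<2d\}$, where $d$ is so small that $\mu_1(\RR^n)\leq\epsilon\mu_0(\RR^n)$. Let $\mu_2$ be the convolution of $e_K-\mu_0-\mu_1$ with the uniform probability measure on $B(0,d)$.

By the mean value property, this convolution does not increase the Newtonian potential and does not change it on $F$. Thus, with $\mu=\mu_0+\mu_1+\mu_2$, we have $V\geq0$ and $V=0$ on $F$. For $y\in F$, the bound $\mu(B(y,r))\leq Cr^s$ holds with a new constant. Therefore,
\[
P_tV(y)=\int_0^tP_\tau\mu(y)\,d\tau\leq C\int_0^t\tau^{(s-n)/2}\,d\tau\leq Ct^{\alpha/2}.\qedhere
\]
\end{proof}

Let $V$ be any potential. For small $t>0$, put
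\[
v=t+P_tV,\qquad f=\Delta v=P_t\mu,\qquad g=|\nabla v|,\qquad h=|\nabla^2v|+\frac{g^2}v,
\]
where $|\nabla^2v|$ is the operator norm. Then $t\leq v\leq2$ and $f>0$, and all derivatives of $v$ are bounded. Since $v$ is real analytic and nonconstant, $g>0$ a.e.~and $\log g\in L^1_{\rm loc}$. Where $g>0$, we write $\nu=\nabla v/g$ and $v_{\nu\nu}=\langle\nabla^2v\,\nu,\nu\rangle$.

Fix $R_0$ so large that $\spt\mu\subset B(0,R_0-1)$ and that $V>0$ and $\nabla V\neq0$ when $|x|\geq R_0$. Put
\[
\BB=B(0,R_0+1),\qquad \mathcal A=\{R_0\leq|x|\leq R_0+5\}.
\]
As $t\to0$, $v\to V$ smoothly on $\mathcal A$. Hence, on $\mathcal A$ and uniformly for small $t$, the derivatives of $v$ are bounded and $v$ and $g$ are bounded away from zero. From now on, $C$ and $O(\cdot)$ denote bounds that may depend on $V$ but not on $t$. We write $C_t$ and $O_t(\cdot)$ when dependence on $t$ is allowed.

Apply the divergence theorem on $\BB$ to $(\log v)\nabla v$ and to $\frac12\log(g^2+\epsilon^2)\nabla v$, and let $\epsilon\to0$. This gives
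\begin{equation}\label{e:parts}
\int_\BB\frac{g^2}v=-\int_\BB f\log v+O(1),\qquad
\int_\BB v_{\nu\nu}=-\int_\BB f\log g+O(1).
\end{equation}

\begin{lemma}[dimension lemma]\label{l:dim}
Let $0<\beta<1/2$. Suppose that for every potential $V$ there is a constant $C$ such that, for all small $t$,
\begin{equation}\label{e:entropy}
\int_\BB f\,\big((1-2\beta)\log v+\log h\big)\geq-C.
\end{equation}
Then $w_n\leq\beta/(1-\beta)$.
\end{lemma}

\begin{proof}
Suppose not, and choose $\alpha$ with $1/(1-\beta)<\alpha<1+w_n$. Put $\gamma=(1-\beta)\alpha-1>0$, and take $V$ from Lemma \ref{l:potential} with $\epsilon=\gamma/2$. Write $X=(1-2\beta)\log v+\log h$ and $L=\log(1/t)$. We bound the integral of $X$ against each $P_t\mu_i$.

We have $|\nabla^2p_t|+|\nabla p_t|^2/p_t\leq Cp_{2t}/t$. By the Cauchy--Schwarz inequality, it follows that $v+th\leq t+CP_{2t}V$. Also, $P_{2t}V(x)\leq Ce^{|x-y|^2/t}P_{4t}V(y)$ for all $x$ and $y$. Thus, \eqref{e:decay} gives
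\[
X(x)\leq-\gamma L+C(1+|x-y|^2/t)\quad\text{for all }y\in\spt\mu_0.
\]
Integrating against $p_t(x-y)\,dx\,d\mu_0(y)$, we obtain $\int_\BB XP_t\mu_0\leq-\gamma L\mu_0(\RR^n)+o(L)$.

Since $v\leq2$ and $h\leq C/t$, we have $X\leq L+C$ everywhere. Hence $\int_\BB XP_t\mu_1\leq\frac12\gamma L\mu_0(\RR^n)+C$.

Finally, $|\nabla^2v(x)|\leq C\int(|x-y|+\sqrt t)^{-n}\,d\mu(y)$, and $\int_\BB g^2/v\leq CL$ by \eqref{e:parts}. Hence $\int_\BB h\leq CL$. Because $P_t\mu_2\leq C$, Jensen's inequality gives
\[
\int_\BB XP_t\mu_2\leq C+C\int_\BB\log(1+h)\leq C\log L.
\]
The sum of the three bounds tends to $-\infty$ as $t\to0$, contradicting \eqref{e:entropy}.
\end{proof}

\section{The expanding ball inequality}\label{s:balls}

\subsection{Overview}

Put $k=n-2$ and $\kappa_*=(k+1)/k$.

\begin{definition}
A \emph{weight} is a bounded, nondecreasing, left-continuous function $\Phi$ on $[0,\infty)$ that is smooth on some interval $[0,2\rho_\Phi]$ and satisfies
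\[
\Phi(\rho)=A\rho+A'\rho^2+O(\rho^3)\quad\text{as }\rho\to0,\qquad A>0.
\]
\end{definition}

Given $\xi\in\RR$, we always write $\kappa=\kappa_*\xi$ and $u(\rho)=1+\rho\xi/k$. We call $(\xi,c)$ \emph{admissible} if $c>0$ and $u(c)\geq0$. For such pairs, define
\begin{equation}\label{e:Psi}
\Psi_\Phi(\xi,c):=\kappa(\xi-1)\int_0^c\Phi(\rho)u(\rho)^k\,\frac{d\rho}\rho-\frac{\Phi(c)}{c^2}\,u(c)^{k+1}(1-c+c\kappa).
\end{equation}
This expression is linear in $\Phi$. On an interval where $\Phi$ is $C^1$, differentiation gives
\begin{equation}\label{e:dPsi}
\partial_c\Psi_\Phi(\xi,c)=I(c,\kappa)\,u(c)^{k+1},\qquad
I(\rho,\kappa):=\frac{(2-\rho)\Phi(\rho)-\rho\Phi'(\rho)(1-\rho+\rho\kappa)}{\rho^3}.
\end{equation}

The goal of this section is the following criterion.

\begin{theorem}\label{t:criterion}
Let $\Phi$ be a weight, let $0<\beta<1/2$, and let $\Gamma\geq2A$. If
\begin{equation}\label{e:hyp}
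\Psi_\Phi(\xi,c)\leq\Gamma(\beta-\kappa)\quad\text{for all admissible }(\xi,c),
\end{equation}
then $w_n\leq\beta/(1-\beta)$.
\end{theorem}

\subsection{Centers and contact points}

Fix a potential $V$ and a weight $\Phi$, and keep the notation of \S\ref{s:dim}. At points where $g>0$, set
\[
\ell=\frac vg,\qquad \kappa=\frac{v\,v_{\nu\nu}}{g^2},\qquad \xi=\frac\kappa{\kappa_*},\qquad \theta=\frac{vf}{g^2},\qquad T=1+|\kappa|+\theta.
\]
For orientation, a linear function has $\xi=0$ and the function $|x|^{2-n}$ has $\xi=1$.

The balls $B(x-r\nu,r)$ increase with $r$. If $x+z\in B(x-r\nu,r)$, then $|z|^2\leq-2r\langle z,\nu\rangle$. Thus, by Taylor's theorem,
\begin{equation}\label{e:taylor}
v\leq v(x)\text{ on }B(x-r\nu,r)\quad\text{if }r|\nabla^2v|\leq g(x)\text{ on that ball.}
\end{equation}
Fix $0<R\leq1/2$, independent of $t$, such that $R\sup_{\mathcal A}|\nabla^2v|\leq\inf_{\mathcal A}g$ and $R/\ell\leq\rho_\Phi$ on $\mathcal A$. Let $r(x)$ be the largest $r\in(0,R]$ such that $v\leq v(x)$ on $B(x-r\nu,r)$. Define $J(x,r)=\det(\mathrm{Id}-r\nabla\nu(x))$ if $r\leq r(x)$, and $J(x,r)=0$ otherwise.

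\begin{lemma}\label{l:area}
Let $0<r\leq R$. Every maximum point $x$ of $v$ on a ball $\overline{B(y,r)}$ satisfies $g(x)>0$ and $y=x-r\nu(x)$. For a.e.~$y$, there is only one maximum point $x(y,r)$. Moreover, $J\geq0$, and for every Borel function $\varphi\geq0$,
\[
\int\varphi(y,x(y,r))\,dy=\int\varphi(x-r\nu,x)J(x,r)\,dx.
\]
\end{lemma}

\begin{proof}
Since $\Delta v>0$, the first assertion follows from the maximum principle and Hopf's lemma. The function $y\mapsto\max_{\overline{B(y,r)}}v$ is Lipschitz. Wherever it is differentiable, its gradient equals $\nabla v(x)$ for every maximum point $x$, and this determines $x=y+r\nu(x)$. Thus, the map $x\mapsto x-r\nu(x)$ on $\{g>0,\ r(x)\geq r\}$ takes almost every value exactly once.

The range of $\nabla\nu$ lies in $\nu^\perp$. Hence the Jacobian of this map is the determinant of $\mathrm{Id}-r\nabla^2v/g$ compressed to $\nu^\perp$. This matrix is positive semidefinite by the second derivative test on the sphere. Now apply the area formula.
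\end{proof}

The next lemma is a version of the Jacobian comparison of Heintze and Karcher \cite{HK}.

\begin{lemma}\label{l:S}
Suppose that $g(x)>0$, and put $c_x=r(x)/\ell$. Then $u>0$ on $[0,c_x)$. Define $S(\rho)=J(x,\rho\ell)/u(\rho)^{k+1}$ for $0\leq\rho<c_x$, and $S(\rho)=0$ for $\rho\geq c_x$. Then $S$ is nonincreasing and smooth near $0$, with $S(0)=1$ and $S'(0)=-\theta$. Furthermore,
\begin{equation}\label{e:S}
1-S(\rho)\geq\theta\rho(1-T\rho)\quad\text{for all }\rho>0.
\end{equation}
\end{lemma}

\begin{proof}
For $\rho<c_x$, we have $J(x,\rho\ell)=\prod_{i=1}^{n-1}(1+\rho\lambda_i)$, where every factor is positive and $\sum\lambda_i=\kappa-\theta$. The mean of the factors is $\bar u=1+\rho(\kappa-\theta)/(n-1)$, and $0<\bar u\leq u\leq1+\rho|\kappa|$. Since $\lambda\mapsto\lambda/(1+\rho\lambda)$ is concave,
\[
\frac{S'}S=\sum_i\frac{\lambda_i}{1+\rho\lambda_i}-\frac\kappa u\leq\frac{\kappa-\theta}{\bar u}-\frac\kappa u=-\frac\theta{\bar uu}\leq-\frac\theta{(1+\rho|\kappa|)^2},
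\]
with equality at $\rho=0$. Hence $S(\rho)\leq\exp(-\theta\rho/(1+\rho|\kappa|))$. Because $1-e^{-s}\geq s/(1+s)$, we get $1-S(\rho)\geq\theta\rho/(1+T\rho)$, which implies \eqref{e:S}.
\end{proof}

Thus, $\pi_x:=-dS$ is a probability measure on $(0,c_x]$, and $(\xi,c)$ is admissible for every $c$ in this interval. For fixed $\xi$,
\begin{equation}\label{e:Psi0}
\Psi_\Phi(\xi,c)=-\frac Ac-A'-A(2\kappa-1)+o(1)\quad\text{as }c\to0.
\end{equation}
Since $S'(0)=-\theta$, the following limit exists:
\begin{equation}\label{e:R}
\mathcal R_\Phi(x):=\lim_{\rho_0\downarrow0}\Big(\int_{(\rho_0,\infty)}\Psi_\Phi(\xi,c)\,d\pi_x(c)+A\theta\log\frac1{\rho_0}\Big).
\end{equation}

\subsection{Lemmata}

We bound $\mathcal R_\Phi$ from below on average and from above pointwise. The lower bound starts with a single center $y$. Let $M(r)=\max_{\overline{B(y,r)}}v$, let $M'$ be its right derivative, and put
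\[
N_y(r)=\frac{M(r)}{r^2}\,\Phi\Big(\frac{rM'(r)}{M(r)}\Big),\qquad
\mathcal I(x,r)=\frac{g^3}{v^2}\,I\Big(\frac r\ell,\kappa\Big).
\]

\begin{lemma}\label{l:center}
Suppose that $\Phi$ is $C^1$. For a.e.~$y$ and all $0<\epsilon<R$,
\begin{equation}\label{e:center}
N_y(\epsilon)\leq\frac{2\sup\Phi}{R^2}+\int_\epsilon^R\mathcal I(x(y,r),r)\,dr.
\end{equation}
For fixed $t$, as $\epsilon\to0$, the function $N_y(\epsilon)-Ag(y)/\epsilon$ converges boundedly and a.e.~to $Av_{\nu\nu}+A'g^2/v$.
\end{lemma}

\begin{proof}
The function $M(r)=\max_{|e|=1}v(y+re)$ is semiconvex. Since $\Phi$ is nondecreasing and $C^1$, it follows that $N_y$ becomes nondecreasing on $[\epsilon,R]$ after adding a linear function. Hence $N_y(R)-N_y(\epsilon)\geq\int_\epsilon^RN_y'$.

Suppose that $M'$ is differentiable at $r$, and let $x=x(y,r)$. The function $r'\mapsto v(y+r'\nu(x))$ touches $M$ from below at $r$. Thus, $M=v(x)$, $M'=g(x)$, and $M''\geq v_{\nu\nu}(x)$. With $\rho=r/\ell(x)$, we obtain
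\[
N_y'(r)=\frac M{r^3}\Big((\rho-2)\Phi(\rho)+\Phi'(\rho)\Big(\rho-\rho^2+\frac{r^2M''}M\Big)\Big)\geq-\mathcal I(x,r).
\]
This proves \eqref{e:center}.

Next, $N_y(\epsilon)=AM'(\epsilon)/\epsilon+A'M'(\epsilon)^2/M(\epsilon)+O_t(\epsilon)$. Also, $M'(\epsilon)=g(x)$ for some maximum point $x=y+\epsilon\nu(x)$. Hence $(M'(\epsilon)-g(y))/\epsilon$ is bounded by $\sup|\nabla^2v|$, and it tends to $v_{\nu\nu}(y)$ whenever $g(y)>0$.
\end{proof}

\begin{lemma}\label{l:lower}
For every weight $\Phi$, we have $\int_\BB(g^2/v)\,\mathcal R_\Phi\geq-C$.
\end{lemma}

\begin{proof}
Assume until the last step that $\Phi$ is $C^1$. Choose a smooth function $0\leq\zeta\leq1$ that equals $1$ on $B(0,R_0+2)$ and is supported in $B(0,R_0+3)$. Define
\[
\mathcal E_\epsilon(x)=\int_\epsilon^R\zeta(x-r\nu)J(x,r)\mathcal I(x,r)\,dr-\frac{A\zeta g}\epsilon+A\dv(\zeta\nabla v)\log\frac1\epsilon.
\]
The last term has integral zero. Multiply \eqref{e:center} by $\zeta(y)$, integrate, and use Lemma \ref{l:area}. This gives
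\begin{equation}\label{e:integrated}
\int\zeta\Big(N_y(\epsilon)-\frac{Ag}\epsilon\Big)\,dy\leq C+\int\mathcal E_\epsilon\,dx.
\end{equation}

\emph{Step 1: passage to the limit.} We claim that $\mathcal E_\epsilon$ converges in $L^1$ and a.e.~as $\epsilon\to0$. It suffices to show that
\[
Z(x,r):=-\partial_r\mathcal E_r(x)=\zeta(x-r\nu)J\mathcal I-\frac{A\zeta g}{r^2}+\frac{A\dv(\zeta\nabla v)}r
\]
is integrable on $B(0,R_0+4)\times(0,R)$, outside of which it vanishes. Let $K=\sup|\nabla^2v|$. By \eqref{e:dPsi},
\[
\mathcal I=\frac{Ag}{r^2}-\frac{Av_{\nu\nu}}r+O_t(1).
\]
If $Kr\leq g$, then $r\leq r(x)$ by \eqref{e:taylor}, and
\[
J=1+\frac{r(v_{\nu\nu}-f)}g+O_t\Big(\frac{r^2}{g^2}\Big),\qquad
\zeta(x-r\nu)=\zeta-r\langle\nu,\nabla\zeta\rangle+O(r^2).
\]
The terms of order $r^{-2}$ and $r^{-1}$ in $Z$ cancel, leaving $|Z|\leq C_t(1+1/g)$. The integral of this bound over $0<r<\min(R,g/K)$ is at most $C_t$.

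If $Kr>g$, then $|Z|\leq C_t(1+J)/r$ and $g(x-r\nu)<2Kr$. By Lemma \ref{l:area}, the integral of $|Z|$ over this region is at most
\[
C_t\int_0^R\big|B(0,R_0+5)\cap\{g<2Kr\}\big|\,\frac{dr}r.
\]
This is finite because $\log g\in L^1_{\rm loc}$. The claim follows. Call the limit $\mathcal E_0$.

For $x\notin\BB$, the expansions above hold for all $r\leq R$ with constants independent of $t$. Hence $|\mathcal E_0|\leq C$ outside $\BB$. By \eqref{e:integrated} and Lemma \ref{l:center},
\begin{equation}\label{e:limit}
\int_\BB\Big(Av_{\nu\nu}+A'\frac{g^2}v\Big)\leq C+\int_\BB\mathcal E_0.
\end{equation}

\emph{Step 2: evaluation of the limit.} Let $x\in\BB$ with $g(x)>0$, and put $\rho_0=\epsilon/\ell$. By \eqref{e:dPsi} and integration by parts, for small $\epsilon$,
\[
\begin{split}
\int_\epsilon^RJ\mathcal I\,dr&=\frac{g^2}v\int_{\rho_0}^{c_x}S(c)\,\partial_c\Psi_\Phi(\xi,c)\,dc\\
&=\frac{g^2}v\Big(-S(\rho_0)\Psi_\Phi(\xi,\rho_0)+\int_{(\rho_0,\infty)}\Psi_\Phi(\xi,c)\,d\pi_x(c)\Big).
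\end{split}
\]
Using \eqref{e:Psi0}, \eqref{e:R}, and $S'(0)=-\theta$, we find that
\[
\mathcal E_0=\frac{g^2}v\mathcal R_\Phi+(A'-A)\frac{g^2}v+2Av_{\nu\nu}-Af-Af\log\ell.
\]
By \eqref{e:parts}, $\int_\BB(v_{\nu\nu}-g^2/v-f\log\ell)=O(1)$. Substituting into \eqref{e:limit} proves the lemma for $C^1$ weights. The constant depends on $\Phi$ only through $\sup\Phi$ and the restriction of $\Phi$ to $[0,\rho_\Phi]$.

\emph{Step 3: general weights.} Choose $C^1$ weights $\Phi_j\leq\sup\Phi$ that agree with $\Phi$ on $[0,\rho_\Phi]$ and converge to $\Phi$ at every point. Then
\[
\mathcal R_\Phi(x)-\mathcal R_{\Phi_j}(x)=\int\Psi_{\Phi-\Phi_j}(\xi,c)\,d\pi_x(c).
\]
This vanishes unless $c_x>\rho_\Phi$, which forces $g(x)>\rho_\Phi t/R$. For fixed $t$, both $\xi$ and $c_x$ are bounded on that set. Hence the difference tends to zero boundedly as $j\to\infty$, and the estimate passes to the limit.
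\end{proof}

\begin{lemma}\label{l:upper}
If \eqref{e:hyp} holds, then $\mathcal R_\Phi\leq\Gamma(\beta-\kappa)+A\theta\log T+C\theta$.
\end{lemma}

\begin{proof}
If $cT\leq\min(1,\rho_\Phi)$, then \eqref{e:Psi} gives $\Psi_\Phi(\xi,c)\leq-A/c+CT$. Together with \eqref{e:hyp}, this yields a constant $C_0\geq1$ such that, for all admissible $(\xi,c)$,
\[
\Psi_\Phi(\xi,c)\leq\Gamma(\beta-\kappa)-A\Big(\frac1c-\frac1{c_1}\Big)_+,\qquad c_1:=\frac1{C_0T}.
\]
By Fubini's theorem and \eqref{e:S}, for small $\rho_0$,
\[
\int_{(\rho_0,\infty)}\Big(\frac1c-\frac1{c_1}\Big)_+d\pi_x=\int_{\rho_0}^{c_1}\frac{S(\rho_0)-S(c)}{c^2}\,dc\geq\theta\log\frac{c_1}{\rho_0}-\theta-\frac{1-S(\rho_0)}{\rho_0}.
\]
Letting $\rho_0\to0$ gives $\mathcal R_\Phi\leq\Gamma(\beta-\kappa)+A\theta\log(C_0T)+2A\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{t:criterion}}

We have $T\leq(n+1)vh/g^2$ and $vh/g^2\geq1$. Since $A\leq\Gamma/2$ and $\int f\leq C$, Lemmas \ref{l:lower} and \ref{l:upper} give
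\[
\int_\BB\Big(2\beta\frac{g^2}v-2v_{\nu\nu}+f\log\frac{vh}{g^2}\Big)\geq-C.
\]
When we substitute \eqref{e:parts}, the terms involving $\log g$ cancel, and what remains is \eqref{e:entropy}. Lemma \ref{l:dim} completes the proof. \qed

\section{Lower bounds on Bourgain's constant}\label{s:bounds}

It remains to choose the weights. For $0\leq\rho\leq2$, define
\[
E(\rho)=\Big(\frac{k+2}{k+\rho}\Big)^{k+2},\qquad
\Phi_*(\rho)=\rho\big(1+E(\rho)\big),\qquad
D(\rho)=1+(1-\rho)E(\rho).
\]
Note that $E(0)=\Lambda$, $E(2)=1$, $\Phi_*(2)=4$, and $D(2)=0$.

\begin{lemma}[an exact identity]\label{l:identity}
For all admissible $(\xi,c)$ with $c\leq2$,
\begin{equation}\label{e:identity}
\Psi_{\Phi_*}(\xi,c)=1-(1+\Lambda)\xi-\frac{D(c)}c\,u(c)^{k+2}.
\end{equation}
On $[0,2]$, the function $D$ is nonnegative and decreasing, and $\Phi_*'\leq D$. There exists $\rho_1\in(0,2)$ such that $\Phi_*$ increases from $0$ to $4$ on $[0,\rho_1]$ and $\Phi_*>4$ on $(\rho_1,2)$.
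\end{lemma}

\begin{proof}
Put $u_1(\rho)=1+\rho/k$, so that $E=\Lambda u_1^{-k-2}$ and $(u/u_1)'=(\xi-1)/(ku_1^2)$. Then
\[
\kappa_*\xi\int_0^cu^k=u^{k+1}-1,\qquad
\kappa_*(\xi-1)\int_0^cu^kE=u^{k+1}u_1E-\Lambda,
\]
where the right hand sides are evaluated at $c$. Hence
\[
\Psi_{\Phi_*}(\xi,c)=1-(1+\Lambda)\xi+u^{k+1}\Big(\xi-1+\xi u_1E-\frac{(1+E)(1-c+c\kappa_*\xi)}c\Big).
\]
The expression in large parentheses equals $-D/c-\xi D/k=-uD/c$. This proves \eqref{e:identity}. Next,
\[
D'=-\frac{(k+1)(2-\rho)}{k+\rho}E,\qquad
\Phi_*'=D-\frac{\rho(2-\rho)}{k+\rho}E,\qquad
\Phi_*''=\frac{(k+2)((k+1)\rho-2k)}{(k+\rho)^2}E.
\]
The first two formulas give the assertions involving $D$. By the third, $\Phi_*$ is concave on $[0,2k/(k+1)]$ and strictly convex afterwards. Since $\Phi_*'(0)>0=\Phi_*'(2)$, the function $\Phi_*$ first increases and then strictly decreases to $4$.
\end{proof}

By \eqref{e:identity}, the function $\Phi_*$ satisfies \eqref{e:hyp} for $c\leq2$ with
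\begin{equation}\label{e:beta}
\beta=\frac{\kappa_*}{1+\Lambda},\qquad \Gamma=\frac{1+\Lambda}{\kappa_*}.
\end{equation}
However, $\Phi_*$ overshoots its final value, and its initial slope $1+\Lambda$ exceeds $\Gamma/2$. To remove both defects, for $0\leq a\leq b<\rho_1$ we define
\begin{equation}\label{e:Phi}
\Phi=\tfrac13\Phi_*\text{ on }[0,a],\qquad \Phi=\Phi_*\text{ on }(a,b],\qquad \Phi=4\text{ on }(b,\infty).
\end{equation}
This is a weight. On $(0,2)$, put $\delta(\rho)=(\Phi(\rho)-\Phi_*(\rho))/\rho$ and $p(\rho)=(1+\rho/k)^k$. Then $\delta\geq0$ on $(b,\rho_1)$ and $\delta\leq0$ elsewhere.

\begin{lemma}\label{l:moments}
For every $k\geq2$, there exist $0<a<\min(b,1/12)$ and $b<\rho_1$ such that $\int_0^2\delta=\int_0^2\delta p=0$.
\end{lemma}

\begin{proof}
Put $a_0=1/12$ and $\tilde p=p-p(a_0)$. Define
\[
m(a)=\frac23\int_0^a\Phi_*\frac{d\rho}\rho,\qquad
G(b)=\int_b^2(4-\Phi_*)\frac{d\rho}\rho,\qquad
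Y(b)=\int_b^2(4-\Phi_*)\,\tilde p\,\frac{d\rho}\rho.
\]
These can be evaluated with the formulas
\[
\int_0^c\frac{\Phi_*}\rho=c+\frac\Lambda{\kappa_*}\big(1-u_1(c)^{-k-1}\big),\qquad
\int_0^c\frac{\Phi_*p}\rho=\frac{u_1(c)^{k+1}-1}{\kappa_*}+\frac{\Lambda c}{u_1(c)}.
\]
We will use the following values.
\[
\begin{array}{c|cccc}
k&m(a_0)&b_1&G(b_1)&Y(b_1)\\ \hline
2&0.875\ldots&1/5&0.729\ldots&0.061\ldots\\
3&0.723\ldots&1/3&0.422\ldots&0.143\ldots
\end{array}
\]
Also, $G(a_0)=2.69\ldots$ when $k=2$. As $k$ increases, $E(\rho)$ decreases to $e^{2-\rho}$. Thus, $G$ increases and $m$ decreases with $k$. For all $k\geq2$, it follows that
\[
G(a_0)>m(a_0)\geq\tfrac1{18}(1+e^{23/12})>0.43.
\]

On $(0,\rho_1)$, the function $G$ decreases strictly from $+\infty$ to a negative value. Hence, for $0\leq a\leq a_0$, the equation $G(b)=m(a)$ has a unique solution $b(a)\in(a_0,\rho_1)$, which is continuous in $a$. This equation says that $\int\delta=0$. When $a=0$, the function $\delta$ changes sign once, from positive to negative, so $\int\delta p<0$. When $a=a_0$ and $b=b(a_0)$, we have $\int\delta p=\int\delta\tilde p\geq Y(b)$. By the intermediate value theorem, it suffices to show that $Y(b)>0$ for this $b$.

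For $k=2,3$, the table gives $b<b_1$. It also gives $b_1<\rho_1$, because $G(b_1)>0$. Since $Y$ decreases on $(a_0,\rho_1)$, we get $Y(b)>Y(b_1)>0$.

Let $k\geq4$. When $k=4$, we have $\Phi_*(1)<4$, $\Phi_*(1.3)=4.0365\ldots$, and $\Phi_*'(1.3)=0.0070\ldots$; moreover, $\Phi_*$ is concave on $[0,1.6]$ and decreasing on $[1.6,2]$. Hence $\rho_1>1$ and $\Phi_*\leq4.04$ for $k=4$, and therefore for all $k\geq4$. Since $\tilde p\leq e^\rho-1$,
\[
\int_{\rho_1}^2(\Phi_*-4)\,\tilde p\,\frac{d\rho}\rho\leq0.04\int_1^2\frac{e^\rho-1}\rho\,d\rho<0.1.
\]
Put $b'=\max(b,1/3)$. Since $p'\geq1$, we have $\tilde p\geq1/4$ on $(b',\rho_1)$. Hence
\[
\int_b^{\rho_1}(4-\Phi_*)\,\tilde p\,\frac{d\rho}\rho\geq\frac{G(b')}4\geq\frac{\min(m(a_0),G(1/3))}4>0.105.
\]
Therefore, $Y(b)>0$.
\end{proof}

\begin{theorem}\label{t:large}
Inequality \eqref{e:main} holds for all $n\geq4$.
\end{theorem}

\begin{proof}
Define $\Phi$ by \eqref{e:Phi}, with $a$ and $b$ from Lemma \ref{l:moments}, and define $\beta$ and $\Gamma$ by \eqref{e:beta}. Then $\beta/(1-\beta)$ is the right hand side of \eqref{e:main}. Since $\kappa_*\leq3/2$, we have $A=(1+\Lambda)/3\leq\Gamma/2$. By Theorem \ref{t:criterion}, it suffices to prove that
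\[
\Psi_\Phi(\xi,c)\leq\mathcal L(\xi):=1-(1+\Lambda)\xi\quad\text{for all admissible }(\xi,c).
\]

\emph{Case 1: $c\leq a$.} Here $\Psi_\Phi=\frac13\Psi_{\Phi_*}$. By \eqref{e:identity}, we must show that $-2\mathcal L(\xi)\leq D(c)u(c)^{k+2}/c$. This is clear if $\xi\leq0$. If $\xi>0$, then $u(c)^{k+2}\geq u(c)^{k+1}\geq ec\xi$, because $(1+s/k)^{k+1}/s\geq(1+1/k)^{k+1}\geq e$ for all $s>0$. Also, $E(c)\geq\Lambda(1-2c)$, whence $D(c)\geq(1+\Lambda)(1-3c)\geq\frac34(1+\Lambda)$. Since $\frac34e>2$, the inequality follows.

\emph{Case 2: $a<c\leq b$.} By linearity and \eqref{e:identity},
\[
\Psi_\Phi(\xi,c)=\mathcal L(\xi)-\frac{D(c)}cu(c)^{k+2}+\frac23\kappa_*\xi(1-\xi)\int_0^a\Phi_*u^k\,\frac{d\rho}\rho.
\]
The last term is nonpositive unless $0<\xi<1$, and then it is at most $\frac14\kappa_*m(a)u(c)^{k+2}$. By Lemma \ref{l:identity}, $4-\Phi_*(\rho)\leq(2-\rho)D(c)$ for $c\leq\rho\leq2$. Thus, $m(a)=G(b)\leq2D(c)/c$, and so $\Psi_\Phi\leq\mathcal L$.

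\emph{Case 3: $c>b$.} By \eqref{e:dPsi}, $\partial_c\Psi_\Phi=4(2-c)c^{-3}u(c)^{k+1}$. Hence $\Psi_\Phi(\xi,\cdot)$ is largest at $c=2$ if $u(2)\geq0$, and at the zero of $u$ otherwise. At this point, the remainder in \eqref{e:identity} vanishes, and so does $(\Phi-\Phi_*)u$. Therefore,
\begin{equation}\label{e:case3}
\Psi_\Phi(\xi,c)\leq\mathcal L(\xi)+\kappa_*\xi(\xi-1)\int_0^2\delta\,u_+^k\,d\rho.
\end{equation}
Regard $u_+^k$ as a function of the increasing variable $p$. Its derivative with respect to $p$ is $\xi(u_+/u_1)^{k-1}$. Thus, $u_+^k$ is concave in $p$ if $0\leq\xi\leq1$, and convex otherwise. By Lemma \ref{l:moments}, we may subtract from $u_+^k$ the affine function of $p$ that agrees with it at $\rho=b$ and $\rho=\rho_1$ without changing the integral. In the convex case, the difference is nonpositive on $(b,\rho_1)$ and nonnegative elsewhere, so its integral against $\delta$ is nonpositive. In the concave case, the signs are reversed. Either way, the last term in \eqref{e:case3} is nonpositive.
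\end{proof}

\begin{theorem}\label{t:three}
We have $w_3\leq2/25$.
\end{theorem}

\begin{proof}
Now $k=1$, $\kappa=2\xi$, and $u(\rho)=1+\rho\xi$. Set
\[
A=3.55,\qquad a=3/41,\qquad L=1.0009,
\]
and let $\Phi(\rho)=A\rho$ on $[0,a]$ and $\Phi=4$ on $(a,\infty)$. We prove that $\Psi_\Phi(\xi,c)\leq L(1-27\xi)$. The theorem then follows from Theorem \ref{t:criterion} with $\beta=2/27$ and $\Gamma=27L/2$. Put
\[
\begin{aligned}
\sigma&=\int_0^2\frac\Phi\rho=Aa+4\log\frac2a=13.492183\ldots,\\
\tau&=8-\int_0^2\Phi=4a-\frac{Aa^2}2=0.283179\ldots.
\end{aligned}
\]

\emph{Case 1: $c\leq a$.} With $u=u(c)$, direct integration gives $\Psi_\Phi=A(1-\xi)-Au^3/c$. The required inequality is
\[
Au^3-(27L-A)(u-1)\geq c(A-L).
\]
The right hand side is less than $0.19$. Over $u\geq0$, the left hand side has minimum $(27L-A)(1-\frac23u_0)$, where $u_0=\sqrt{(27L-A)/3A}<1.485$. This exceeds $0.23$.

When $c>a$, it suffices, as in the previous proof, to check $c=2$ if $\xi\geq-1/2$, and $c=-1/\xi$ otherwise.

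\emph{Case 2: $c=2$ and $\xi\geq-1/2$.} Expanding \eqref{e:Psi}, we obtain
\[
L(1-27\xi)-\Psi_\Phi=0.0009-(27L-2\sigma)\xi+2(14-\sigma-\tau)\xi^2+2\tau\xi^3.
\]
Here $0<27L-2\sigma<0.04$ and $2(14-\sigma-\tau)>0.449$. For $\xi\geq0$, the expression is positive because $0.04^2<4\cdot0.0009\cdot0.449$. For $-1/2\leq\xi<0$, it is positive because $\tau<0.449$.

\emph{Case 3: $\xi=-y$ and $c=1/y$, where $1/2<y<41/3$.} Here
\[
\Psi_\Phi=2y(1+y)\big(\sigma-4-4\log(2y)+\tau y\big),
\]
so we must show that
\[
\eta(y):=\frac L{2y}+\frac{13L}{1+y}+4\log(2y)-\tau y+4-\sigma\geq0.
\]
As a polynomial in $s=y-1/2$,
\[
y^2(1+y)^2\eta'(y)=-0.038\ldots-(0.362\ldots)s-(1.069\ldots)s^2+(2.867\ldots)s^3-\tau s^4.
\]
By Descartes' rule of signs, $\eta'$ has at most two zeros in $(1/2,\infty)$. We have $\eta'(1.14)<0<\eta'(1.15)$, and $\eta'<0$ near infinity. Thus, the minimum of $\eta$ on $[1/2,41/3]$ occurs in $[1.14,1.15]$ or at $41/3$. On $[1.14,1.15]$, estimating each term of $\eta'$ at an endpoint gives $\eta'>-0.04$. Since $\eta(1.14)=0.00091\ldots$, it follows that $\eta>0.0005$ there. Finally, $\eta(41/3)=0.79\ldots>0$.
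\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} and Corollary \ref{c:main}]
Theorem \ref{t:main} is the combination of Theorems \ref{t:large} and \ref{t:three}. When $n=4$, we have $\Lambda=16$, so $w_4\leq3/31$. The inequality $\log\frac{1+s}{1-s}\geq2s$ with $s=1/(n-1)$ gives $(n-2)\Lambda\geq e^2n$. Hence $w_n\leq(n-1)/(e^2n-1)$ for $n\geq4$. The same bound holds for $n=3$, because $2/25<2/(3e^2-1)$. This is \eqref{e:simple}.
\end{proof}

We close by showing that the weights used for $n\geq4$ are best possible. The obstruction is a finite-dimensional version of the two-point distributions in \cite{CS} and \cite{BJ}.

\begin{proposition}[optimality of the weight]\label{p:optimal}
If a weight satisfies \eqref{e:hyp} with $\Gamma>0$, then $\beta\geq\kappa_*/(1+\Lambda)$, and the inequality is strict when $n=3$. Thus, for $n\geq4$, \eqref{e:main} is the best bound that Theorem \ref{t:criterion} can give.
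\end{proposition}

\begin{proof}
Normalize so that $\Phi(2)=4$. By \eqref{e:Psi}, $\Psi_\Phi(0,2)=1$ and $\Psi_\Phi(1,2)=-\Lambda$. Hence
\[
0=\Lambda\Psi_\Phi(0,2)+\Psi_\Phi(1,2)\leq\Gamma\big((1+\Lambda)\beta-\kappa_*\big).
\]
Suppose that $n=3$ and equality holds. Then the polynomial $\Psi_\Phi(\xi,2)-\Gamma(\beta-2\xi)$ is nonpositive for $\xi\geq-1/2$ and vanishes at $0$ and $1$, so both zeros are double. Its degree is at most three, so it vanishes identically. But its cubic coefficient is $2\int_0^2\Phi-16$, which is negative.
\end{proof}

\end{document}
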